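\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Loc}{\operatorname{Loc}}

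\begin{document}

\title[The open crepant resolution conjecture]{The open crepant resolution conjecture for compact toric orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chan, Cho, Lau and Tseng conjectured that the Lagrangian Floer superpotentials of a Gorenstein toric orbifold $\X$ and of a toric crepant resolution $Y$ agree after analytic continuation and a change of K\"ahler parameters, and proved this for $\PP(1,\ldots,1,n)$. We prove the conjecture whenever $\X$ is semi-Fano or hard Lefschetz, and up to a change of coordinates on the mirror torus whenever $\X$ is semi-positive. For arbitrary $\X$ it becomes true once $Y$ is bulk-deformed outside degree two. These deformations cannot be avoided. The conjecture fails for a double blow-up of $\PP(1,1,1,3)$, and for $n\geq4$ it fails, even up to a change of coordinates, for the blow-up of $\PP(1,\ldots,1,n)$ at one smooth point. As in the closed conjecture, the continuation is taken in the exceptional parameters.
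\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Gorenstein orbifold $\X$ and a crepant resolution $Y$ of its coarse space are expected to be two cusps of one K\"ahler moduli space. For closed curves this is Ruan's \emph{crepant resolution conjecture} (CRC), in the forms given in \cite{BG,CIT,CR}. Its toric case is a theorem of Coates, Iritani and Jiang \cite{CIJ}.

This paper is about the counterpart for discs. Throughout, $\X$ is a projective Gorenstein toric orbifold of dimension $n$ and $\pi:Y\to X$ is a projective toric crepant resolution of its coarse space. Counting stable (orbi-)discs bounded by a moment map fiber \cite{FOOO1,CP} gives the \emph{Lagrangian Floer superpotentials} $W_\X(\tau)$ and $W_Y(t)$. They are Laurent series on the mirror torus, depending on $\tau\in H^2_{\rm orb}(\X)$ and $t\in H^2(Y)$.

\begin{conjecture}[Open CRC, {\cite[Conjecture 1]{CCLT}}]\label{conj}
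After analytic continuation of the coefficients of $W_Y$, there is a change of variables $t=t(\tau)$ with $W_\X(\tau)=W_Y(t(\tau))$.
\end{conjecture}

Definition \ref{def:CRC} gives the precise meaning. Chan, Cho, Lau and Tseng state the conjecture in their introduction with no positivity hypothesis, and again in \cite[\S4.1]{CCLT} for semi-Fano $\X$. They prove it for $\PP(1,\ldots,1,n)$ \cite[Theorem 3]{CCLT}, and an analogue for toric Calabi--Yau orbifolds in \cite{CCLT2}. In the semi-Fano case $W_Y$ was computed in \cite{CLLT} and $W_\X$ in \cite{CCLLT}, where this is proposed as a route to the conjecture. A different open CRC, for Aganagic--Vafa branes, is treated in \cite{BCR,Yu}.

Recall that $\X$ is \emph{semi-Fano} if $c_1(\X)$ is nef, \emph{semi-positive} if no effective class $d$ has $3-n\leq c_1(d)<0$, and \emph{hard Lefschetz} if every element of an isotropy group has the same age as its inverse. Let $q$ denote the Novikov variable of $\X$.

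\begin{theorem}\label{thm:true}
Let $\X$ and $Y$ be as above.
\begin{enumerate}
\item If $\tau$ and $t$ are allowed to be equivariant classes of all degrees, then $W_\X(\tau)=W_Y(t(\tau))$ after analytic continuation. For $\tau\in H^2_{\rm orb}$, the components of $t(\tau)$ outside $H^2$ vanish at $q=0$.
\item If $\X$ is semi-Fano, the open CRC holds, and the series involved converge.
\item If $\X$ is hard Lefschetz, the open CRC holds, and $t(\tau)$ is affine linear.
\item If $\X$ is semi-positive, the open CRC holds up to a change of coordinates on the mirror torus.
\end{enumerate}
\end{theorem}

Part (2) is the semi-Fano form of the conjecture. The unrestricted form is false, and it fails very close to the original example. Let $C\subset\PP(1,\ldots,1,n)$ be an invariant curve through the orbifold point. Define $\X_{n,r}$ by blowing up, $r$ times in succession, the smooth fixed point on (the proper transform of) $C$. Let $Y_{n,r}$ be its crepant resolution.

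\begin{theorem}\label{thm:false}
Let $n\geq3$ and $r\geq1$. The open CRC holds for $(\X_{n,r},Y_{n,r})$ if and only if $(n,r)=(3,1)$. For $n\geq4$ and $r=1$ it fails even up to a change of coordinates.
\end{theorem}

Gorenstein toric surfaces are hard Lefschetz, and threefolds are semi-positive. So the two theorems determine the range of dimensions exactly.

\begin{corollary}
The open CRC holds for all pairs $(\X,Y)$ of dimension $n$ if and only if $n\leq2$. It holds for all of them up to a change of coordinates if and only if $n\leq3$.
\end{corollary}

\noindent\textbf{Example: $\X=\mathrm{Bl}_{\rm pt}\PP(1,1,1,1,4)$.} Here $c_1(C)=-1$. Attaching $C$ to discs of Maslov index four contributes terms of order $q^C$ to both superpotentials. The terms of order $q^0$ already fix the change of variables at $q=0$. We show that the terms of order $q^C$ then differ, even in the Jacobian ring, and along every path of continuation. Their difference is a bulk deformation by a class in $H^4(Y)$. The obstruction comes from a hypergeometric equation: a subspace of solutions attached to $Y$ is real, and the corresponding subspace attached to $\X$ is not. \hfill$\square$

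\medskip
To compare the superpotentials we first identify each with an inverse mirror map, with no positivity hypothesis (Theorem \ref{thm:mirror}). The mirror map is the big equivariant one of Iritani \cite{I} and Coates--Corti--Iritani--Tseng \cite{CCIT}. The geometric input is an equivariant version of the multiplicativity of the Kodaira--Spencer map, proved by Fukaya, Oh, Ohta and Ono for toric manifolds \cite[\S2.6]{FOOO3}; see \cite{ACHL} for orbifold spheres, and \cite{GI} for a conjectural approach through Seidel elements. The two mirror maps are then related by a transformation $\U$ of the kind found in \cite{CIT,CIJ}. The roles of the hard Lefschetz and semi-positive conditions parallel those in the closed theory \cite[Theorem 5.10]{CIT}, \cite[\S8]{CR}.

\begin{remark}\label{rem:scope}
(1) Outside the semi-Fano case the non-exceptional Novikov variables are formal, as in \cite[\S2]{CR}. We do not prove convergence in them. Theorem \ref{thm:false} covers all paths in the exceptional parameters and all changes of variables which are power series in $q$. It does not address continuation through large values of $q$.

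(2) In Theorem \ref{thm:true}, parts (1) and (4), the changes of variables may have poles along a hypersurface. In part (2) the map $t(\tau)$ is holomorphic near $\tau=0$, and we show that it is locally invertible off a hypersurface.

(3) We use the Kuranishi structures with which the superpotentials are defined, in the form recalled in Subsection \ref{sec:moduli}. As in \cite{CCLT,CCLLT}, closed Gromov--Witten invariants are identified with their algebraic counterparts.
\end{remark}

Section \ref{sec:prelim} sets up disc invariants with equivariant insertions, and Section \ref{sec:LG} computes them. Theorem \ref{thm:true} is proved in Section \ref{sec:CRC} and Theorem \ref{thm:false} in Section \ref{sec:example}.

\section{Preliminaries}\label{sec:prelim}

In this section and the next, $\cZ$ is any projective toric orbifold. Later it will be $\X$ or $Y$.

\subsection{Toric orbifolds}

We follow \cite[\S2]{CCIT}. Let $(\Sigma,b_1,\ldots,b_m)$ be the stacky fan of $\cZ$ in $N\cong\Z^n$, let $D_1,\ldots,D_m$ be the toric divisors, and put $M=N^\vee$ and $T=N\otimes U(1)$. For $k\in N$ let $\sigma(k)$ be the smallest cone containing $k$. Write $k=\sum_j\Psi_j(k)b_j$, with $\Psi(k)\in\Q^m_{\geq0}$ supported on the rays of $\sigma(k)$, and set $|k|=\sum_j\Psi_j(k)$.

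The ring $H=H^*_{{\rm orb},T}(\cZ;\C)$ has a basis $\{\phi_k\}_{k\in N}$. One has $\phi_k\phi_l=\phi_{k+l}$ if $k,l$ lie in a common cone, and $\phi_k\phi_l=0$ otherwise. The class $u_j=\phi_{b_j}$ is that of $D_j$, and $\phi_\nu=\mathbf 1_\nu$ for $\nu\in{\rm Box}$. The ring $H$ is free over the polynomial ring $\C[\lambda]$ generated by $\lambda_\chi=\sum_j\langle\chi,b_j\rangle u_j$, $\chi\in M$. A bar denotes reduction modulo $(\lambda)$, the non-equivariant limit. From now on \emph{degree} means half the real degree, so $\deg\phi_k=|k|$. A combination of the $\phi_k$ with $|k|=1$ is called \emph{small}.

We record a disc or sphere class $\beta$ by the vector $(\beta_j)=(\beta\cdot D_j)\in\Q^m$, and put $c_1(\beta)=\sum_j\beta_j$. The vectors $d(k,l)=\Psi(k)+\Psi(l)-\Psi(k+l)$ lie in the Mori cone and generate a lattice. Let $\Lambda_+$ be the intersection of this lattice with the Mori cone. It contains the classes of all holomorphic orbi-spheres. By \cite[Theorem 6.2]{CP}, the class of a holomorphic orbi-disc with orbifold points of types $\nu_i$ lies in $\sum_i\Psi(\nu_i)+\Z^m_{\geq0}$. So every stable orbi-disc has class $\beta=\Psi(k)+d$ with $k=\partial\beta$ and $d\in\Lambda_+$. The associated monomials are
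\[
Z^\beta=q^dw_k,\qquad w_kw_l=q^{d(k,l)}w_{k+l}.
\]
Thus $w_k$ is a multiple of the character $x^k$ of the mirror torus. Modulo $q$, the $w_k$ multiply like the $\phi_k$.

For $\xi\in\C^m$ define a derivation by $\theta_\xi Z^\beta=(\xi\cdot\beta)Z^\beta$, and also write $\xi$ for the class $\sum_j\xi_ju_j$. We write $\theta_j$ when $\xi=u_j$ and $\theta_\chi$ when $\xi=\lambda_\chi$. The $\theta_\chi$ are the logarithmic derivatives on the mirror torus.

\subsection{Moduli spaces of orbi-discs}\label{sec:moduli}

Fix a Lagrangian torus fiber $L$. Let $\cM_{k+1,l}(\beta)$ be the moduli space of stable orbi-discs of class $\beta$ with boundary marked points $p_0,\ldots,p_k$ and $l$ interior marked points of arbitrary types. We use the following features of the construction in \cite[\S\S10, 12]{CP}, which combines \cite{FOOO1,FOOO2,FOOO3} with \cite{ChR}.

\begin{enumerate}
\item[(K1)] There are oriented $T$-equivariant Kuranishi structures with corners and, up to any given bound on the area and on $l$, transversal $T$-invariant multisections. On $\cM_{k+1,l}(\beta)$ they are pulled back from $\cM_{1,l}(\beta)$ by forgetting $p_1,\ldots,p_k$. On
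\[
\partial\cM_{1,l}(\beta)=\bigcup_{\beta'+\beta''=\beta,\ I\sqcup J=\{1,\ldots,l\}}\cM_{2,I}(\beta')\times_L\cM_{1,J}(\beta'')
\]
they are the fiber products.
\item[(K2)] The obstruction spaces and multisections are chosen by induction over disc components, and two choices are joined by a homotopy with the same properties. The induction applies equally to the loci of discs with a prescribed interior node.
\item[(K3)] Such a locus is cut out by the smoothing parameter of the node. Forgetting an untwisted interior marked point gives the universal curve, and all choices can be pulled back to it.
\end{enumerate}

Since $T$ acts freely and transitively on $L$, the quotient $\cN_l(\beta)=\cM_{1,l}(\beta)/T$ is the fiber of $ev_0$ over a point. Its components have even dimension. Each boundary face has a map $\mathfrak f$ to $\cN_I(\beta')\times\cN_J(\beta'')$ which forgets the position of the node, and the fibers of $\mathfrak f$ are one-dimensional.

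Call a differential form on $\cN_l(\beta)$ \emph{basic} if on each face it is a pull-back by $\mathfrak f$. The perturbed zero set on a face is also a pull-back by $\mathfrak f$, so basic forms integrate to zero over the boundary. Hence
\begin{equation}\label{eq:stokes}
\int_{\cN_l(\beta)}d\eta=0\qquad\text{for basic }\eta.
\end{equation}

\subsection{Open invariants with equivariant insertions}

Let $\E=(S^{2K+1})^n$, with $K$ large compared with the dimensions of the charts in use, and let $\cZ_\E=\cZ\times_T\E$. For the $i$-th interior marked point choose an equivariant map $c_i:\cM_{1,l}(\beta)\to\E$ which, on each boundary face, is pulled back from the factor $\cM_{1,I}(\beta')$ or $\cM_{1,J}(\beta'')$ carrying that point. An equivariant map is the same as a map $\cN_l(\beta)\to\E$, and $\E$ is highly connected. So such maps exist by induction and are unique up to homotopy.

The pair $(ev_i,c_i)$ descends to a map $\widetilde{ev}_i$ from $\cN_l(\beta)$ to the inertia orbifold of $\cZ_\E$. Representing $\alpha_i\in H$ by closed forms there, we set
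\[
n_\beta(\alpha_1,\ldots,\alpha_l)=\int_{\cN_l(\beta)}\prod_i\widetilde{ev}_i^*\alpha_i .
\]
The integrand is closed and basic. By (K2) and the argument for \eqref{eq:stokes}, this number is independent of all choices. When the $\alpha_i$ are fundamental classes of twisted sectors, it is the invariant of \cite{CP,CCLT}. For dimension reasons it vanishes unless
\begin{equation}\label{eq:dim}
c_1(\beta)+\sum_i(1-\deg\alpha_i)=1 .
\end{equation}
Representing $u_j$ by a Thom form supported away from $L$, and integrating it along the universal curve, gives the divisor equation
\begin{equation}\label{eq:div}
n_\beta(u_j,\alpha_1,\ldots,\alpha_l)=\beta_j\,n_\beta(\alpha_1,\ldots,\alpha_l).
\end{equation}

\section{Superpotentials and mirror maps}\label{sec:LG}

\subsection{The Lagrangian Floer superpotential}

\begin{defn}
For $\tau=\sum_{k\in N}\tau_k\phi_k$, with formal variables $\tau_k$, put
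\[
W(\tau)=\sum_\beta\sum_{l\geq0}\frac1{l!}\,n_\beta(\tau,\ldots,\tau)\,Z^\beta .
\]
\end{defn}

For Gorenstein $\cZ$ and small $\tau$ this is the superpotential of \cite{CCLT}. By \eqref{eq:div}, the choice of an equivariant lift of a small class only rescales the mirror torus.

Set $\deg q^d=c_1(d)$, $\deg w_k=|k|$ and $\deg\tau_k=1-|k|$. By \eqref{eq:dim}, $W$ is homogeneous of degree one. So each monomial in $q$ and $\tau$ multiplies only finitely many $w_k$. This makes the products and substitutions below well defined. Let $\star$ be the big equivariant quantum product at $\tau$.

\begin{prop}\label{prop:KS}
The map $\kappa(\alpha)=\partial_\alpha W$ satisfies:
\begin{enumerate}
\item[(a)] $\kappa(u_j)=\theta_jW$;
\item[(b)] $\kappa(\alpha'\star\alpha'')=\kappa(\alpha')\kappa(\alpha'')$;
\item[(c)] $\kappa(\phi_k)=w_k$ at $q=\tau=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (a) is \eqref{eq:div}.

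For (b), consider $\cN=\cN_{l+2}(\beta)$ and call the first two interior points $p',p''$. Let $\Omega$ be the closed basic form given by the insertions $\alpha',\alpha'',\tau,\ldots,\tau$. When there is one disc component, contract the spheres, identify the disc with the upper half plane so that $p_0=\infty$, and put
\[
\varphi=(p''-p')/(p''-\overline{p'}) .
\]
(Its argument is Kontsevich's angle function \cite{K}.) This extends to a map from $\cN$ to the closed unit disc. On a boundary face there are three cases. If $p'$ and $p''$ lie in the same factor, $\varphi$ is a pull-back by $\mathfrak f$. If only $p'$ lies in the second factor, $\varphi=1$. If only $p''$ does, $\varphi$ takes each fiber of $\mathfrak f$ once around the unit circle.

Choose a $1$-form $\eta$ on the disc which equals $d\arg/2\pi$ outside a small neighborhood of $0$. Only faces of the third kind contribute to Stokes' formula, so
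\begin{equation}\label{eq:WDVV}
\int_\cN\varphi^*d\eta\wedge\Omega=\sum_{\beta'+\beta''=\beta,\ I\sqcup J}n_{\beta'}(\alpha',\tau^{I})\,n_{\beta''}(\alpha'',\tau^{J}).
\end{equation}
As all the spaces $\cN$ are even-dimensional, the sign does not depend on the face. The case of constant discs, where $\varphi$ has degree one, shows that it is $+$.

On the other hand, $d\eta$ is a Thom form of the origin. Near its zero set, $\varphi$ is a unit times $\prod\epsilon^{o}$. The product is over the interior nodes separating both $p'$ and $p''$ from the boundary, where $\epsilon$ is the smoothing parameter and $o$ the order of the node. On a face these parameters come from one factor, so their Thom forms can be taken basic. By (K3) and \eqref{eq:stokes}, the left side of \eqref{eq:WDVV} equals $\sum_\cD o\int_\cD\Omega$. Here $\cD$ runs over the loci with one such node, indexed by its type and by the degree $d$ and the markings $\{p',p''\}\cup I$ on the closed side.

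On $\cD$, deform the maps $c_i$ of the points on the closed side to the map $c$ attached to the node. This identifies $\cD$ with a fiber product over the inertia orbifold of $\cZ_\E$. One factor is $\cN_{J\sqcup\{\bullet\}}(\beta-d)$. The other is the moduli space of closed genus zero curves of degree $d$ in the fibers of $\cZ_\E\to\E/T$. By (K2) we may use the fiber product Kuranishi structure. By \eqref{eq:stokes} we may replace the diagonal by its K\"unneth decomposition. The closed factor, weighted by $o$, then produces the terms of the equivariant product $\alpha'\star\alpha''$, and these are inserted at $\bullet$. Summing over $\beta$ and $l$ proves (b).

For (c), a disc contributing at $q=0$ has no nonconstant sphere. If it has no interior marked point, \eqref{eq:dim} forces its class to be some $\Psi(b_j)$. If it has one insertion $\mathbf 1_\nu$, with $\nu=0$ allowed, its class must be $\Psi(\nu)$. The constant disc and the basic discs count $1$ \cite[\S2.5]{CCLT}. So (c) holds for the generators $u_j$ and $\mathbf 1_\nu$, and the general case follows from (b).
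\end{proof}

\subsection{The mirror map}

Let $F(y)=\sum_{k\in N}y_kw_k$, where $y_{b_j}-1$ and the other $y_k$ are formal variables. Put $\deg y_k=1-|k|$ and $\deg z=1$. Let $\cG$ be the module of series in $q,y$ with coefficients in $\bigoplus_k\C[z]w_k$, and let $\lambda_\chi$ act on it by $z\theta_\chi+\theta_\chi F$. For $a\in\Q$ put
\[
P_a(u)=\prod_{c\leq0,\ c-a\in\Z}(u+cz)\Big/\prod_{c\leq a,\ c-a\in\Z}(u+cz).
\]
The \emph{localization map} of \cite[\S4]{CCIT} is
\begin{equation}\label{eq:loc}
\Loc(w_k)=\prod_jy_{b_j}^{u_j/z}\sum_\ell q^{d(\ell)}y^\ell\prod_{l\notin\{b_j\}}\frac1{\ell_l!\,z^{\ell_l}}\prod_jP_{\ell_{b_j}}(u_j)\;\mathbf 1_{\nu(\ell)} .
\end{equation}
The sum is over finitely supported $\ell:N\to\Q$ such that $k+\sum_l\ell_l\,l=0$, and such that the $l$ with $\ell_l\notin\Z_{\geq0}$ are stacky vectors spanning a cone. Here $d(\ell)=\Psi(k)+\sum_l\ell_l\Psi(l)\in\Lambda_+$ and $\nu(\ell)=\sum_j\{-\ell_{b_j}\}b_j$. We expand in $z^{-1}$. The series $\Loc(1)$ is the extended $I$-function. Termwise one checks that $\Loc$ preserves degrees and that
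\begin{align}
z\partial_{y_k}\Loc(f)&=\Loc(z\partial_{y_k}f+w_kf),\label{eq:GM1}\\
(z\theta_\xi+\xi)\Loc(f)&=\Loc(z\theta_\xi f+f\,\theta_\xi F).\label{eq:GM2}
\end{align}
In particular $\Loc$ is $\C[\lambda]$-linear.

Let $\bS(\tau,z)={\rm id}+O(z^{-1})$ be the standard fundamental solution of $z\partial_\alpha\bS=\bS\circ(\alpha\,\star)$. Then $\bS(1)=1+\tau/z+O(z^{-2})$ is the $J$-function.

\begin{theorem}[{\cite[Theorem 4.28]{CCIT}}]\label{thm:CCIT}
There are a mirror map $\tau(y)$ and a $\C[\lambda,z][[q,y]]$-linear isomorphism $\Theta:\cG\to H[z][[q,y]]$ such that $\Loc=\bS(\tau(y),z)\circ\Theta$.
\end{theorem}

This is stated in \cite{CCIT} for finitely many $y_k$. A factorization into a part ${\rm id}+O(z^{-1})$ and an invertible part polynomial in $z$ is unique. So the statements for different finite sets are compatible, and $\tau$ and $\Theta$ are homogeneous.

Put $\zeta=\Theta^{-1}(1)$. It is the unique element of $\cG$ with $\Loc(\zeta)=1+O(z^{-1})$, and
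\begin{equation}\label{eq:J}
J=\Loc(\zeta)=1+\tau(y)/z+O(z^{-2}).
\end{equation}
Let $\rho(f)=\Theta(f\zeta)|_{z=0}$. Equations \eqref{eq:GM1} and \eqref{eq:GM2} give
\begin{equation}\label{eq:rho}
\rho(w_k)=\partial_{y_k}\tau,\qquad\rho(w_kf)=\rho(w_k)\star\rho(f),\qquad\rho(f\,\theta_\chi F)=\lambda_\chi\rho(f).
\end{equation}
At the origin $\rho(w_k)=\phi_k$ by \eqref{eq:loc}. So the mirror map has a formal inverse $y(\tau)$.

\subsection{The superpotential as an inverse mirror map}

\begin{theorem}\label{thm:mirror}
$W(\tau)=F(y(\tau))$.
\end{theorem}

\begin{proof}
Let $W'=F(y(\tau))$ and $\kappa'(\alpha)=\partial_\alpha W'$. By \eqref{eq:rho}, $\kappa'=\rho^{-1}$, so $W'$ has properties (b) and (c) of Proposition \ref{prop:KS}. The substitution $q^d\mapsto e^{\xi\cdot d}q^d$, $y_k\mapsto e^{-\xi\cdot\Psi(k)}y_k$ multiplies $\Loc(w_k)$ by $e^{\xi\cdot\Psi(k)-\xi/z}$, so it replaces $\tau(y)$ by $\tau(y)-\xi$. Hence $W'(\tau+\xi)=e^{\theta_\xi}W'(\tau)$, which is (a). We show that (a)--(c) determine the potential.

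Order monomials by $\operatorname{ord}(q^d\prod\tau_k^{a_k})=\omega\cdot d+\sum a_k$, with $\omega$ ample. Suppose $\kappa\neq\kappa'$, and let $\fm$ be a monomial of least order occurring in $\kappa-\kappa'$. By (c), $\fm\neq1$. Identify $w_k$ with $\phi_k$. By (b), the coefficient $\fd$ of $\fm$ in $\kappa-\kappa'$ is a derivation of $H$.

The ring $H$ is reduced, and its quotients by minimal primes are the rings $\C[\sigma\cap N]$ for the maximal cones $\sigma$. In characteristic zero a derivation preserves minimal primes. This has two consequences. First, $\fd(u_j)$ involves only those $\phi_k$ with $b_j\in\sigma(k)$. Second, $\fd$ is determined by the $\fd(u_j)$, because $\C[\sigma\cap N]$ is algebraic over $\C[u_j:b_j\in\sigma]$.

Let $\sum_k\delta_kw_k$ be the coefficient of $\fm$ in $W-W'$. If $\fm$ contains some $\tau_l$, all $\delta_k$ vanish by minimality. Otherwise $\fm=q^d$ with $d\neq0$, and (a) gives $\fd(u_j)=\sum_k\delta_k(\Psi_j(k)+d_j)\phi_k$. If $\delta_k\neq0$, then $d_j=0$ whenever $b_j\notin\sigma(k)$. Since $\sum d_jb_j=0$ and $\sigma(k)$ is simplicial, this forces $d=0$. So again all $\delta_k$ vanish. By (a), $\fd(u_j)=0$ for all $j$, and hence $\fd=0$, a contradiction.

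Thus $W-W'$ is killed by all $\partial_{\tau_k}$ and all $\theta_j$. It is a constant of degree one, so it is zero.
\end{proof}

\section{The open crepant resolution conjecture}\label{sec:CRC}

\subsection{Formulation}

From now on $\Sigma,\sigma(k),\Psi,q,w_k,\phi_k$ refer to $\X$. Since $\X$ is Gorenstein and $\pi$ is crepant, $|k|$ is an integer and is the same for $\X$ and $Y$. The rays of $Y$ are generated by $A=\{k:|k|=1\}$, and $\pi_*\Psi^Y(k)=\Psi(k)$. Write $y=(y_A,y')$ and $t=t_A+t'$, separating the indices in $A$ from the others.

In all series attached to $Y$ we replace $Z^\beta$ by $Z^{\pi_*\beta}$. By \eqref{eq:div} nothing is lost:
\[
W_Y(t)=\sum_{\beta,l}\frac1{l!}\,n^Y_\beta(t',\ldots,t')\,e^{t_A\cdot\beta}Z^{\pi_*\beta}.
\]
The K\"ahler parameters of $Y$ in \cite{CCLT} are $Q^d=e^{t_A\cdot d}q^{\pi_*d}$. A \emph{coefficient} of $W_Y$ is the function of $t_A$ multiplying a monomial in $q$, $t'$ and one $w_k$. We shall see that the coefficients converge when $e^{t_A\cdot d}$ is close to $0$ for the contracted curves $d$, and that those of $W_\X$ converge for $\tau_A$ near $0$.

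A \emph{change of coordinates} is a substitution $\Phi:q^dw_k\mapsto q^dw_k\exp\langle\gamma,k\rangle$. Here $\gamma=\sum\gamma_{d,k}q^dw_k$ is any formal sum with $\gamma_{d,k}\in M\otimes\C$ and $\gamma_{0,0}=0$. Constant rescalings are already accounted for by $t_A$.

\begin{defn}\label{def:CRC}
The open CRC \emph{holds} for $(\X,Y)$ if, after the coefficients of $W_Y|_{t'=0}$ are continued along some path,
\[
W_\X(\tau)=W_Y(t(\tau))
\]
for all small classes $\tau$ in a nonempty open set near $0$. Here $t(\tau)=\sum_dq^dt_d(\tau)$, and the $t_d$ are holomorphic with values in small classes. It \emph{holds up to a change of coordinates} if instead $W_\X(\tau)=\Phi\,W_Y(t(\tau))$, where $\Phi$ may depend on $\tau$.
\end{defn}

\subsection{Analytic continuation}

We now treat $y_A$ as a complex variable and keep $q,y'$ formal. Both $\Loc_\X$ and $\Loc_Y$ are then defined on the same module $\cG$. Equation \eqref{eq:GM2} holds for $\Loc_Y$ with the class $\pi^*\xi$ on the left.

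Let $B\subset\C^A$ be the set where the elements $\sum_{a\in A}\langle\chi,a\rangle y_a\phi_a$, $\chi\in M$, generate an ideal of finite codimension in $H_\X$. It is Zariski open. It contains the \emph{cusp of $\X$}, where $y_{b_j}=1$ and the other $y_a$ vanish. \emph{Near the cusp of $Y$} means that $y_A^d$ is close to $0$ for all contracted curves $d$.

The next proposition is close to results of \cite{BoH,CIJ}. We prove it because we need arbitrary paths and the support property (c).

\begin{prop}\label{prop:U}
\begin{enumerate}
\item[(a)] The coefficients of $\Loc_\X$ and $\Loc_Y$ converge near the respective cusps and continue along every path in $B$. Their factorizations $\bS\circ\Theta$ continue off a hypersurface in the universal cover of $B$.
\item[(b)] For every path between the cusps, $\Loc_Y=\U\circ\Loc_\X$. Here $\U:H_\X((z^{-1}))\to H_Y((z^{-1}))$ is an isomorphism which preserves degrees, does not depend on $q$ or $y$, and satisfies $\U\circ u_j=\pi^*u_j\circ\U$.
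\item[(c)] $\U\phi_k$ involves only those $\phi^Y_l$ with $k\in\sigma(l)$. Moreover $\U$ preserves the coefficient of the unit class.
\end{enumerate}
\end{prop}

\begin{proof}
(a) In the coefficient of a fixed monomial in $q,y'$, the sum $\sum_{a\in A}\ell_a$ is constant, because $\sum_l\ell_l|l|=c_1(d(\ell))-|k|$ and $\pi$ is crepant. So the coefficient is a $\Gamma$-series of the type in \cite{GKZ}, and it converges near the cusp.

The ring $H_\X$ is Cohen--Macaulay, being free over $\C[\lambda]$. So for $y_A\in B$ it is also free, with the same graded rank, over the ring generated by the elements defining $B$. These elements give the action of $\lambda$ on $\cG$ at $q=y'=z=0$. Hence, Zariski locally on $B$, finitely many $w_k$ form a basis of $\cG$ over $\mathcal O_B[\lambda,z][[q,y']]$.

By \eqref{eq:GM1}, the matrices $\mathsf L$ of both localization maps in such a basis satisfy the same system
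\begin{equation}\label{eq:ODE}
z\partial_{y_k}\mathsf L=\mathsf L\,\mathsf A_k .
\end{equation}
After setting $z=1$ and truncating in $\lambda,q,y'$, the equations with $k\in A$ form a finite linear system with regular coefficients. This gives the continuation.

The matrices are square, since $H_\X$ and $H_Y$ have the same Hilbert series. At $q=y'=\lambda=0$ their entries are $c_{ij}(y_A)z^{e_j-e_i}$, where the $e_i$ are the degrees of the basis elements. At the cusp, the leading term of $\Loc(w_k)$ is $y^{u/z-\Psi(k)}$ times the sum of $\phi_k$ and terms of lower cohomological degree, in the notation of $\X$ or $Y$ respectively. It follows that the minors $\det(c_{ij})_{e_i,e_j\leq p}$ are nonzero near the cusp, for every $p$. Wherever they are nonzero, block Gaussian elimination gives the factorization at $q=y'=\lambda=0$. It then lifts uniquely, order by order, by splitting each new term into negative and nonnegative powers of $z$.

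(b) The matrices $\mathsf L$ are generically invertible by the last paragraph. By \eqref{eq:ODE}, $\U=\mathsf L_Y\mathsf L_\X^{-1}$ is independent of $y$. Write $\U=\sum q^d\U_d$. Equation \eqref{eq:GM2} gives
\[
z(\xi\cdot d)\,\U_d=\U_d\circ\xi-\pi^*\xi\circ\U_d .
\]
Comparing the highest powers of $z$ shows that $\U_d=0$ for $d\neq0$. The case $d=0$ is the intertwining relation.

(c) Let $\sigma\in\Sigma$ be a maximal cone not containing $k$. Then $u_\sigma=\prod_{b_j\in\sigma}u_j$ kills $\phi_k$, so $\pi^*u_\sigma$ kills $\U\phi_k$. For each maximal cone $\sigma'\subset\sigma$ of $Y$, the image of $\pi^*u_\sigma$ in the domain $\C[\sigma'\cap N]$ is nonzero. So $\U\phi_k$ involves no $\phi_l^Y$ with $l\in\sigma$. As $\sigma(l)$ is the intersection of the maximal cones containing $l$, the first claim follows. In particular only $\U(1)$ has a component along $1$. That component is $1$, because at $q=y'=0$ the unit has coefficient $1$ in both $\Loc_\X(1)$ and $\Loc_Y(1)$.
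\end{proof}

By (a), the mirror map $t(y)$ of $Y$ continues meromorphically, together with $\zeta_Y$ and $\rho_Y$. The identity \eqref{eq:J} and the first and last identities of \eqref{eq:rho} persist. At $q=y'=0$ we have $\zeta_Y=1$, so $\rho_Y$ is invertible wherever the factorization exists. Thus $t(y)$ is locally invertible there. The identity
\begin{equation}\label{eq:cont}
W_Y(t(y))=F(y)
\end{equation}
of Theorem \ref{thm:mirror} now shows that the coefficients of $W_Y$ converge near the cusp, and it continues them along the image of any generic path in $B$. The same reasoning applies to $W_\X$ near $\tau_A=0$.

Conversely, consider any continuation of finitely many coefficients of $W_Y$, including the coefficients $y_A(t_A)$ of order $q^0$. After a small perturbation of the path, $y_A(t_A)$ stays in $B$ and avoids the hypersurface in (a). By the identity theorem, the continuation is then the one given by \eqref{eq:cont}.

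The following lemma is a version of Iritani's description of reparametrizations of the mirror \cite{I}.

\begin{lemma}\label{lem:coord}
\begin{enumerate}
\item[(a)] If $F(\tilde y)=\Phi\,F(y)$ for a change of coordinates $\Phi$, then $\bar t(\tilde y)=\bar t(y)$.
\item[(b)] If $t'$ vanishes modulo $q$ and modulo $(\lambda)$, then $W_Y(t_A+t')=\Phi\,W_Y(t_A)$ for some change of coordinates $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The variable $y_0$ only adds a multiple of $1$ to $t(y)$. The other variables $y'$ have negative degree, and $H^*(Y)$ has bounded degree. So the coefficient of each $q^d$ in $\bar t$ or $\bar\rho_Y(w_k)$ is a polynomial in finitely many of the $y'$, and we may substitute arbitrary values for them. Let $\Phi_s$ be defined by $s\gamma$, and let $F_s=\Phi_sF$. The coefficients $y_A$ of $F_s$ are constant modulo $q$. By the chain rule, $\partial_sF_s$ lies in the ideal generated by the $\theta_\chi F_s$. So $\partial_s\bar t=\bar\rho_Y(\partial_sF_s)=0$ by \eqref{eq:rho}.

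(b) Write $t'=\sum_i\lambda_{\chi_i}\alpha_i$ with $\alpha_i\equiv0$ modulo $q$, and put $W_s=W_Y(t_A+st')$. By \eqref{eq:rho},
\[
\partial_sW_s=\rho_Y^{-1}(t')=\sum_i\rho_Y^{-1}(\alpha_i)\,\theta_{\chi_i}W_s .
\]
The vector field $\sum_i\rho_Y^{-1}(\alpha_i)\theta_{\chi_i}$ vanishes modulo $q$, so it can be integrated order by order. Its time-one flow is $\Phi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:true}}

Fix a generic path between the cusps. Let $y(\tau)$ be the inverse mirror map of $\X$, and put $t(\tau)=t(y(\tau))$.

\smallskip\noindent(1) Theorem \ref{thm:mirror} and \eqref{eq:cont} give $W_\X(\tau)=F(y(\tau))=W_Y(t(\tau))$. If $\tau$ is small, homogeneity shows that $y'(\tau)$, and hence $t'(\tau)$, vanishes at $q=0$.

\smallskip
For the other parts we use the following observation. Since $\U J_\X=\Loc_Y(\zeta_\X)$, the uniqueness of $\zeta_Y$ shows that
\begin{equation}\label{eq:crit}
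\text{if }\ \U J_\X=1+\hat t/z+O(z^{-2}),\ \text{ then }\ t(\tau)=\hat t .
\end{equation}
The same holds modulo $(\lambda)$.

\smallskip\noindent(2) Let $\tau$ be small. The series $\U J_\X$ is homogeneous of degree zero, so its terms are multiples of $q^d\phi_l^Yz^{-|l|-c_1(d)}$, with $c_1(d)\geq0$. By Proposition \ref{prop:U}(c), the terms with $l=0$ add up to $1+O(z^{-2})$. The other terms are $O(z^{-1})$, and only those with $|l|=1$ reach $z^{-1}$. By \eqref{eq:crit}, $t(\tau)$ is small.

It remains to prove convergence in $q$. The same degree count applied to $\Loc(1)$ shows that $y'(\tau)=0$ and $\zeta=1$. At $y'=0$ the sum $\sum_a\ell_a=c_1(d(\ell))-|k|$ in \eqref{eq:loc} is bounded below. So the $\Gamma$-series converge near the cusps also for $q$ near $0$. Each graded piece of the uncompleted version of $\cG$ is finite over $\mathcal O_B[q^d:c_1(d)=0]$. By Nakayama's lemma the matrices $\mathsf A_a$, $a\in A$, are therefore rational in $q$ and regular at $q=0$. Hence \eqref{eq:ODE} carries the convergence along the path. In particular $t(\tau)$ is holomorphic near $q=\tau=0$, and $Q^d=e^{t(\tau)\cdot d}q^{\pi_*d}$ is the change of variables asked for in \cite[\S4.1]{CCLT}.

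\smallskip\noindent(3) The hard Lefschetz condition says that $2|\nu|=\dim\sigma(\nu)$ for all $\nu\in{\rm Box}$. Every $l\in N$ has the form $\nu+\sum a_jb_j$ inside $\sigma(l)$, with integers $a_j\geq0$, and $a_j\geq1$ on the rays of $\sigma(l)$ outside $\sigma(\nu)$. So $2|l|\geq\dim\sigma(l)$ for all $l$. If $\phi_l^Y$ occurs in $\U\mathbf 1_\nu$, Proposition \ref{prop:U}(c) now gives
\[
2|l|\geq\dim\sigma(l)\geq\dim\sigma(\nu)=2|\nu| .
\]
Since $\U$ preserves degrees, $\U\mathbf 1_\nu$ contains no positive power of $z$. The $\mathbf 1_\nu$ generate $H_\X$ as a module over the $u_j$. Hence $\U=U_0+U_1z^{-1}+\cdots$, where $U_0$ preserves cohomological degree and $U_0(1)=1$. By \eqref{eq:crit},
\[
t(\tau)=U_0\tau+U_1(1).
\]
This is affine linear, and it takes small classes to small classes.

\smallskip\noindent(4) For small $\tau$, the coefficient of $q^d$ in $\bar J_\X$ consists of invariants $\langle\tau,\ldots,\tau,\alpha\psi^i\rangle_{0,d}$ with $\deg\alpha+i=n-2+c_1(d)$. If $c_1(d)<0$, semi-positivity forces $\deg\alpha=i=0$, and the invariant vanishes by the string equation. So only classes with $c_1(d)\geq0$ occur in $\bar J_\X$. The degree count in (2) shows that $\bar t(\tau)$ is small. Now apply (1) and Lemma \ref{lem:coord}(b). \qed

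\section{Example: blow-ups of $\PP(1,\ldots,1,n)$}\label{sec:example}

\subsection{A negative curve through the orbifold point}

Let $n\geq3$ and $r\geq1$. Let $N$ be generated by a basis $b_1,\ldots,b_n$ of $\Q^n$ and by $e=(b_1+\cdots+b_n)/n$. Put $v_i=-e+i(b_2+\cdots+b_n)$. The rays of $\PP(1,\ldots,1,n)$ are $b_1,\ldots,b_n,v_0$, and the $i$-th blow-up inserts $v_i$ into the smooth cone $\langle v_{i-1},b_2,\ldots,b_n\rangle$. The only singular cone of $\X=\X_{n,r}$ is $\sigma=\langle b_1,\ldots,b_n\rangle$. The resolution $Y$ inserts $e$, and we write $E=\phi_e^Y$.

The curve $C$ corresponds to $\langle b_2,\ldots,b_n\rangle$. Its class $C=d(v_r,e)$ is given by the relation
\[
v_r+\tfrac1nb_1+\left(\tfrac1n-r\right)(b_2+\cdots+b_n)=0 .
\]
Setting $s=(n-1)(r-1)$, we get
\begin{equation}\label{eq:c1}
c_1(C)=-(s+n-3).
\end{equation}

\begin{lemma}\label{lem:indec}
The class $C$ spans an extremal ray, and it is not a sum of two nonzero elements of $\Lambda_+$.
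\end{lemma}

\begin{proof}
The divisor $D_2$ is the pull-back of $\mathcal O(1)$ minus the total transforms of the $r$ exceptional divisors. An invariant curve other than $C$ is of one of two kinds. It may pass through the orbifold point and miss all centers of blow-up. Or it comes from a line in $D_{v_i}\cong\PP^{n-1}$, on which $D_2$ had degree one, and it passes through at most one later center. So $D_2$ is negative on $C$ and on no other invariant curve. As the invariant curves generate the Mori cone, $C$ is extremal. Finally, $D_{v_r}$ is Cartier and $D_{v_r}\cdot C=1$, so $C$ is primitive.
\end{proof}

\subsection{Periods at the orbifold point}

Set $z=1$. Complete $H_\X$ and $H_Y$ by degree and divide by the classes indexed by $k\notin\sigma$. The quotients $V_\X$ and $V_Y$ are the completed equivariant cohomologies of $[\C^n/\Z_n]$ and $K_{\PP^{n-1}}$. They are free over $\C[[\lambda]]$, with bases $\phi_{ie}$ and $E^i$ for $0\leq i<n$. By Proposition \ref{prop:U}(c), $\U$ induces a surjection $V_\X\to V_Y$, hence an isomorphism. In $V_\X$ the classes $u_1,\ldots,u_n$ act as independent linear forms in $\lambda$.

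Let $\Loc_0$ be $\Loc_\X$ at $q=y'=0$, projected to $V_\X$. Put
\[
\Pi=\Loc_0(1),\qquad\partial=\partial/\partial y_e,\qquad\eta=y_e(y_{b_1}\cdots y_{b_n})^{-1/n},\qquad\mu=(-\eta/n)^n .
\]
By \eqref{eq:loc},
\begin{equation}\label{eq:Pi}
\bar\Pi=\sum_{i=0}^{n-1}\Pi_i\,\phi_{ie},\qquad\Pi_i=\sum_{a\geq0,\ a\equiv i\ ({\rm mod}\ n)}P_{-a/n}(0)^n\,\frac{\eta^a}{a!} .
\end{equation}
Thus $\Pi_0=1$ and $\Pi_i=\eta^i/i!+\cdots$. These functions are linearly independent.

\begin{lemma}\label{lem:basis}
Near the cusp of $\X$, the vectors $\Pi,\partial\Pi,\ldots,\partial^{n-1}\Pi$ form a basis of $V_\X$. In this basis $\Loc_0(w_k)=\sum_ig_i\,\partial^i\Pi$, where $g_i$ is a polynomial in $\lambda$ of degree at most $|k|-i$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Pi}. If $k\notin\sigma$, every term of \eqref{eq:loc} at $q=y'=0$ contains the class of some $D_{v_i}$, so $\Loc_0(w_k)=0$. For $k\in\sigma$ and $j\leq n$, equation \eqref{eq:GM2} gives
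\[
y_{b_j}\Loc_0(w_{k+b_j})+\frac{y_e}n\Loc_0(w_{k+e})=(u_j-\Psi_j(k))\Loc_0(w_k).
\]
We use induction on $|k|$. Modulo terms of the required form, this relation lets us trade a summand $b_j$ of $k$ for $e$, at the cost of a factor $-y_e/(ny_{b_j})$. So it is enough to treat $k=ie$. For $i<n$ we have $\Loc_0(w_{ie})=\partial^i\Pi$. For $i\geq n$, trading the summands of $ne=b_1+\cdots+b_n$ shows that $(1-\mu)\Loc_0(w_{ie})$ has the required form, and $\mu\neq1$ near the cusp.
\end{proof}

\begin{lemma}\label{lem:real}
For every path of continuation, the vectors $\phi_{(n-1)e}$ and $\bar\U^{-1}E^{n-1}$ of $\bar V_\X$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\vartheta=\mu\,d/d\mu$. By \eqref{eq:Pi}, the functions $\vartheta\Pi_1,\ldots,\vartheta\Pi_{n-1}$ form a basis of solutions of the hypergeometric equation
\[
\prod_{i=1}^{n-1}\left(\vartheta-\tfrac in\right)f=\mu\,\vartheta^{n-1}f .
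\]
Its local monodromies at $0$ and $\infty$ have characteristic polynomials $1+x+\cdots+x^{n-1}$ and $(x-1)^{n-1}$, which are coprime. By Levelt's theorem \cite[Theorem 3.5]{BH}, the monodromy group is conjugate to the group generated by their companion matrices. So the solution space has a real structure preserved by the monodromy.

Write $\bar\U\bar\Pi=\sum_i\Pi_i^YE^i$. Near the cusp of $Y$, formula \eqref{eq:loc} shows that this is $\eta^E$ times a power series in $\mu^{-1}$. So a loop around $\infty$ multiplies it by $\exp(\pm2\pi\sqrt{-1}E/n)$. It follows that
\[
S_Y=\langle\vartheta\Pi_1^Y,\ldots,\vartheta\Pi^Y_{n-2}\rangle
\]
is the image of $h-1$ for an element $h$ of the monodromy group. Hence $S_Y$ is real, whichever path is used. On the other hand,
\[
S_\X=\langle\vartheta\Pi_1,\ldots,\vartheta\Pi_{n-2}\rangle
\]
contains the eigenline of the monodromy at $0$ with eigenvalue $\exp(2\pi\sqrt{-1}/n)$, but not the conjugate eigenline $\langle\vartheta\Pi_{n-1}\rangle$. So $S_\X$ is not real. If $\bar\U\phi_{(n-1)e}$ were a multiple of $E^{n-1}$, we would have $S_Y\subset S_\X$. Both have dimension $n-2$, so they would be equal, which is impossible.
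\end{proof}

\subsection{Proof of Theorem \ref{thm:false}}

The Mori cone of $\X_{3,1}$ is spanned by $C$ and a line in the exceptional divisor, on which $c_1$ takes the values $0$ and $2$. So Theorem \ref{thm:true}(2) applies to it. In all other cases $c_1(C)<0$ by \eqref{eq:c1}, and we assume this from now on.

Suppose the open CRC holds. By Lemma \ref{lem:indec} we may discard all powers of $q$ except $1$ and $q^C$, so only finitely many coefficients of $W_Y$ matter. By the discussion after \eqref{eq:cont}, the continuation comes from a path in $B$, and $t(y(\tau))$ is small for all $\tau$ in an open set of small classes. Evaluate $J_\X$ and $J_Y$ at $y=y(\tau)$, and let $J_\X^C$ and $J_Y^C$ be their coefficients of $q^C$.

\smallskip\noindent\emph{Step 1: leading terms.}
Both $J^C_\X$ and $J^C_Y$ are homogeneous of degree $s+n-3$. Their coefficients of $z^{-1}$ have degree $s+n-2\geq2$, and they vanish because $\tau$ and $t(y(\tau))$ are small. So both involve only cohomology classes of degree at least $s+n-1$. In $V_\X$ and $V_Y$ this means
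\begin{equation}\label{eq:lead}
J_\X^C\equiv h_\X\,\phi_{(n-1)e},\qquad J_Y^C\equiv h_Y\,E^{n-1}\qquad\text{modulo }(\lambda)^{s+1},
\end{equation}
where $h_\X$ and $h_Y$ are forms of degree $s$ in $\lambda$, depending on $\tau$.

\smallskip\noindent\emph{Step 2: $h_\X\neq0$ for generic $\tau$.}
Since $h_\X$ is holomorphic near $\tau=0$, it suffices to compute it there. At the cusp of $\X$, with $q=y'=0$, every $\Loc_\X(w_k)$ is a polynomial in $z$. So the terms of order $q^C$ in $y(\tau)$ and $\zeta_\X$ change $J^C_\X$ only by an element of $z^{-1}H_\X[z]$. Modulo such elements, $J_\X^C$ is the term $\ell=C$ of $\Loc_\X(1)$, namely
\[
\frac{\prod_{j=2}^n\prod_{i=1}^{r-1}\left(u_j+(\frac1n-i)z\right)}{z\,(u_1+z/n)}\;\phi_{(n-1)e}.
\]
Its coefficient of $z^{-2}$ gives
\[
h_\X|_{\tau=0}=n\prod_{j=2}^n\prod_{i=1}^{r-1}\bigl(u_j+(in-1)u_1\bigr)\neq0 .
\]

\smallskip\noindent\emph{Step 3: a linear relation.}
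Modulo $q$ we have $\zeta_\X=\zeta_Y=1$. So $\zeta_Y-\zeta_\X=q^Cg$, where $g$ is polynomial in $z$ and has degree $s+n-3$. Since $\Loc_\X(\zeta_Y)=\U^{-1}J_Y$, Lemma \ref{lem:basis} gives
\[
\U^{-1}J_Y^C-J_\X^C=\Loc_0(g)=\sum_{i=0}^{n-1}g_i\,\partial^i\Pi,\qquad\deg g_i\leq s+n-3-i .
\]
By \eqref{eq:lead} the left side lies in $(\lambda)^sV_\X$. The $\partial^i\Pi$ form a basis, so every $g_i$ lies in $(\lambda)^s$. The degree bound then forces $g_{n-2}=g_{n-1}=0$. Taking the terms of order $s$ in $\lambda$, we obtain
\begin{equation}\label{eq:rel}
h_Y\,\bar\U^{-1}E^{n-1}-h_\X\,\phi_{(n-1)e}=\sum_{i=0}^{n-3}g_i^{(s)}\,\partial^i\bar\Pi ,
\end{equation}
where $g_i^{(s)}$ is the part of $g_i$ of degree $s$.

\smallskip\noindent\emph{Step 4: the contradiction.}
By Lemma \ref{lem:real}, the quotient of $\bar V_\X$ by the two constant vectors on the left of \eqref{eq:rel} has dimension $n-2$. The $n-2$ coordinates of $\bar\Pi$ in this quotient are linearly independent holomorphic functions of $y_e$, so their Wronskian is nonzero for generic $\tau$. For such $\tau$, equation \eqref{eq:rel} forces all $g_i^{(s)}$ to vanish. Lemma \ref{lem:real} then gives $h_\X=0$, contrary to Step 2. So the open CRC fails.

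\smallskip
Finally, let $r=1$ and $n\geq4$, and suppose the open CRC holds up to a change of coordinates. By Lemma \ref{lem:coord}(a), $\bar t(y(\tau))$ is small. Here $s=0$, so Steps 1--4 use only the reductions modulo $(\lambda)$, and they give the same contradiction. \qed

\end{document}
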